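\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathrm{FPdim}}

\begin{document}
\title[Recurrent polynomial relations]{On functors satisfying recurrent polynomial relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

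\begin{abstract}
We study arbitrary linear endofunctors of module categories of finite dimensional algebras which satisfy polynomial relations up to isomorphism. We determine exactly which relations force all their solutions to be exact. Every solution of such relations generates, modulo the radical, a multifusion category. In characteristic zero it comes from an action of this category, and a given algebra carries only finitely many solutions up to conjugation. As applications, we classify all roots of sums of identity functors, prove that solutions of irreducible relations over connected algebras are selfadjoint, and, in characteristic zero, list the irreducible relations of degrees two and three which have such solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

To categorify a module over an algebra, one replaces the generators of the algebra by functors and the defining relations by isomorphisms of functors. In the standard constructions, see for example \cite{CR}, these functors are exact and come with adjoints. The general theories which grew around such examples, those of module categories over tensor categories \cite{EO} and of $2$-representations of fiat $2$-categories \cite{MM}, include adjunctions and coherent compositions in the initial data.

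Agerholm and Mazorchuk proposed in \cite{AM} to start from the isomorphisms alone. They asked for the selfadjoint endofunctors $\F$ of $A\md$, where $A$ is a finite dimensional algebra, such that $g(\F)\cong h(\F)$ for given polynomials $g,h$ with nonnegative integer coefficients. Their main theorem, \cite[Theorem~7]{AM}, treats the relation $x^2=k$. A selfadjoint solution exists only if $k$ is a square, and then it is the sum of $\sqrt{k}$ copies of an involutive autoequivalence. They also solved $x^k=x^m$, and observed that $x^2=x$ has solutions which are not exact once selfadjointness is dropped. So the role of this hypothesis depends on the relation, which suggests the following.

\begin{problem}\label{prob1}
Find all relations for which exactness and the existence of adjoints follow from the relations themselves, and describe their solutions.
\end{problem}

We answer Problem~\ref{prob1} for all systems of relations, in any number of variables, which define a finite dimensional algebra (Theorem~\ref{main}). The systems in question are singled out by a condition on their solutions in nonnegative integer matrices; we call them \emph{recurrent}. In one variable they include all irreducible relations and all relations $x^n=h(x)$ with $\deg h<n$ and $h(0)\neq0$ (Section~\ref{s2}). Any solution of a recurrent system is exact (Section~\ref{s3}) and generates a multifusion category modulo the radical (Section~\ref{s4}). In characteristic zero the solutions are precisely the images of objects satisfying the relations under actions of multifusion categories, and there are finitely many of them on each algebra, up to conjugation (Section~\ref{s5}). Each of these statements fails for every system which is not recurrent.

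In Section~\ref{s6} we solve $\F^n\cong k\,\ID$ for all $n$ and $k$, in any characteristic and with no hypothesis on $\F$. The selfadjoint solutions for $n=2$ give back \cite[Theorem~7]{AM}. In Section~\ref{s7} we turn to irreducible relations over connected algebras. Here selfadjointness is automatic, and in characteristic zero we find all solvable relations of degrees two and three. We do not obtain the corresponding list in higher degrees, see Problem~\ref{prob2}. Nor do we classify selfadjoint solutions of systems which are not recurrent.

Matrix solutions appear already in \cite{AM}, and their combinatorics is a basic tool of \cite{MM}. The closest results to those of Sections~\ref{s3} and~\ref{s4} that we know of are in \cite{EO,KMMZ}, where certain functors are shown to send all objects to projective objects; there adjunctions are assumed. Section~\ref{s5} adapts the proof of Ocneanu rigidity from \cite{ENO,GHS}. Section~\ref{s7} relies on work of Ostrik \cite{O1,O2} and on a variant of a recent inequality of Schopieray \cite{S2}.

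\section{Recurrent relations}\label{s2}

We work over an algebraically closed field $\Bbbk$. An algebra $A$ is always nonzero, unital and finite dimensional, and $A\md$ is the category of finite dimensional left $A$-modules. Functors are covariant, additive and $\Bbbk$-linear, and nothing else is assumed about them. We write $\Z_+$ for the set of nonnegative integers and refer to \cite{EGNO} for multifusion categories. The Grothendieck ring of such a category $\cC$ is denoted by $[\cC]$.

A \emph{system} is a set of relations $g=h$, where $g,h\in\Z_+\langle x_1,\dots,x_m\rangle$, such that the quotient $\Lambda$ of $\Q\langle x_1,\dots,x_m\rangle$ by these relations is finite dimensional. A single relation $g(x)=h(x)$ with $g\neq h$ is an example. A \emph{solution} on an additive category is a tuple of endofunctors $\F_1,\dots,\F_m$ such that
\[
g(\F_1,\dots,\F_m)\cong h(\F_1,\dots,\F_m)
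\]
for each relation. Here sums are direct sums, products are compositions and $1$ is the identity functor $\ID$. The isomorphisms are not required to be compatible in any way. For a word $w$ in the variables, $\F_w$ denotes the corresponding composition.

A \emph{matrix solution} is a tuple $X_1,\dots,X_m$ of square matrices over $\Z_+$, of the same positive size, which satisfies the relations. Its \emph{graph} has an arrow $j\to i$ whenever $(X_t)_{ij}>0$ for some $t$. We call a system \emph{recurrent} if, in the graph of each matrix solution, every arrow lies on an oriented cycle.

Let $\mathcal{E}$ be the monoidal category of right exact endofunctors of $A\md$, that is, of finite dimensional $A$-$A$-bimodules. An \emph{action} of a multifusion category $\cC$ on $A\md$ is a $\Bbbk$-linear monoidal functor $\cC\to\mathcal{E}$. For a solution consisting of exact functors, let $\cF\subset\mathcal{E}$ be the full subcategory of all direct sums of direct summands of the $\F_w$, and let $\cR$ be its radical. Our main result is the following.

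\begin{theorem}\label{main}
For a system of relations, the following are equivalent.
\begin{enumerate}[(a)]
\item\label{ma} The system is recurrent.
\item\label{mb} For every $A$, each solution on $A\md$ consists of exact functors.
\item\label{mc} For every $A$, each solution on $A\md$ consists of exact functors, the category $\cF$ is closed under left and right adjoints, $\cR$ is a monoidal ideal, and $\cF/\cR$ is a multifusion category.
\end{enumerate}
If $\mathrm{char}\,\Bbbk=0$, they are also equivalent to each of the following.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item\label{md} For every $A$, the solutions on $A\md$ are, up to isomorphism, exactly the tuples $(\Phi X_1,\dots,\Phi X_m)$, where $\Phi$ is an action of a multifusion category and $X_1,\dots,X_m$ are objects of this category satisfying the relations.
\item\label{me} For every $A$, there are only finitely many solutions on $A\md$, up to isomorphism and simultaneous conjugation by autoequivalences.
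\end{enumerate}
\end{theorem}

Clearly, \eqref{mc} implies \eqref{mb}. So does \eqref{md}, since each $\Phi X$ has both adjoints. That \eqref{ma} implies the other conditions is proved in Sections~\ref{s3}--\ref{s5}. The remaining implications come from one construction.

\begin{proof}[Proof that each of \eqref{mb} and \eqref{me} implies \eqref{ma}]
Take a matrix solution of size $n$ with an arrow $j\to i$ which lies on no cycle. Listing first the vertices reachable from $i$, we get
\[
X_t=\begin{pmatrix}X_t'&Y_t\\0&X_t''\end{pmatrix},\qquad\text{with some }Y_t\neq0.
\]
Let $B$ be an algebra and $\G$ any endofunctor of $B\md$. On $B^{\oplus n}\md$ define the matrices of functors
\[
\F_t=\begin{pmatrix}X_t'\,\ID&Y_t\,\G\\0&X_t''\,\ID\end{pmatrix}.
\]
Then $\F_w$ is obtained from the matrix $X_w$ by the same rule, so this is a solution. If $\G$ is not exact, say the socle functor for $B=\Bbbk[z]/(z^2)$, then \eqref{mb} fails. For $B=\Bbbk$ and $\G=l\,\ID$, $l=1,2,\dots$, we get infinitely many nonconjugate solutions, so \eqref{me} fails.
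\end{proof}

In one variable, recurrence is a spectral condition.

\begin{proposition}\label{onevar}
Let $p(x)=g(x)-h(x)\neq0$. The relation $g=h$ is recurrent if and only if all its matrix solutions have the same spectral radius and this number is a simple root of $p$.
\end{proposition}

\begin{proof}
Call a matrix irreducible if its graph is strongly connected, allowing the $1\times1$ zero matrix. Each matrix solution is, up to a permutation, block triangular, with irreducible solutions on the diagonal. Let $X',X''$ be irreducible solutions with spectral radii $\lambda',\lambda''$. By the Perron--Frobenius theorem, these are eigenvalues with positive left eigenvectors $u',u''$ and positive right eigenvectors $v',v''$. We have
\[
p\begin{pmatrix}X'&Y\\0&X''\end{pmatrix}=\begin{pmatrix}0&L(Y)\\0&0\end{pmatrix}
\]
for a linear map $L$ defined over $\Q$, to which $x^k$ contributes $\sum_{a+b=k-1}(X')^aY(X'')^b$. Put $\delta=\frac{dp}{dx}(\lambda')$ if $\lambda'=\lambda''$, and $\delta=0$ otherwise. Since $p(\lambda')=p(\lambda'')=0$, we obtain
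\begin{equation}\label{corner}
L(v'u'')=\delta\,v'u'',\qquad u'L(Y)v''=\delta\,u'Yv''.
\end{equation}

If the condition of the proposition fails, we can choose $X',X''$ with $\delta=0$. Then the kernel of $L$ contains a real matrix with positive entries, and hence an integer one. So the relation is not recurrent.

If the condition holds, then always $\delta\neq0$. By \eqref{corner}, $Y\geq0$ and $L(Y)=0$ force $Y=0$. On the other hand, a graph with an arrow lying on no cycle has two strongly connected components which are joined by an arrow, with no third component on a path between them. The principal submatrix on these two components would be a solution as above with $Y\neq0$.
\end{proof}

\begin{example}\label{ex}{\rm The following are recurrent.
\begin{enumerate}[(i)]
\item Any relation $x^n=h(x)$ with $\deg h<n$ and $h(0)\neq0$. By Descartes' rule, $p$ has exactly one nonnegative root, and it is simple.
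\item Any relation with $p(x)=q(x^n)$, where $q$ is irreducible over $\Q$ and $q(0)\neq0$. If $p(X)=0$, then every root of $q$ is an eigenvalue of $X^n$. This determines the spectral radius of $X$, and $p$ has no multiple roots.
\item The multiplication table of a fusion ring, for instance of a finite group. The element $\rho=\sum_i\FP(b_i)b_i$, summed over the basis, satisfies $\rho^2=\FP(\rho)\rho$. In any matrix solution it acts by a real matrix with positive diagonal and the same graph. The last paragraph of the proof above applies to this matrix and to $x^2-\FP(\rho)x$.
\end{enumerate}
The relation $x^2=x$ has the solutions $(0)$ and $(1)$, so it is not recurrent.}
\end{example}

\section{Automatic exactness}\label{s3}

In this and the next two sections the system is recurrent. Here we prove:

\begin{proposition}\label{exact}
Every functor $\F=\F_t$ in a solution on $A\md$ is exact and preserves projective, injective and semisimple modules.
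\end{proposition}

By a Krull--Schmidt category we mean an additive idempotent split $\Bbbk$-linear category with finite dimensional morphism spaces. Fix a solution on such a category $\mathcal{A}$. An isomorphism closed class of indecomposable objects is \emph{stable} if, along with $M$, it contains all indecomposable summands of all the $\F_tM$. Everything rests on the following observation.

\begin{lemma}\label{rec}
\begin{enumerate}[(i)]
\item\label{rec1} Let $M,N$ be indecomposable. If $N$ is a summand of some $\F_wM$, then $M$ is a summand of some $\F_{w'}N$.
\item\label{rec2} The complement of a stable class is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational split Grothendieck group of $\mathcal{A}$ is a $\Lambda$-module with a basis given by the indecomposables. The algebra $\Lambda$ is spanned by words of length at most $\dim\Lambda$. Hence each indecomposable summand of any $\F_wM$ already occurs for a word of such length. So there are finitely many of these summands, and the action of the $\F_t$ on them gives a matrix solution. Its graph contains a path from $M$ to $N$ and therefore, by recurrence, a path back. This proves \eqref{rec1}, and \eqref{rec2} follows.
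\end{proof}

We shall apply the lemma to diagrams. For fixed $s$, the sequences $M_1\to\dots\to M_s$ in $\mathcal{A}$ form a Krull--Schmidt category, on which our solution acts termwise and is again a solution. For $s=2$ this is the category of arrows.

\begin{lemma}\label{rad}
Each $\F_t$ sends radical morphisms of $\mathcal{A}$ to radical morphisms.
\end{lemma}

\begin{proof}
A morphism is radical if and only if, as an arrow, it has no indecomposable summand which is an isomorphism. The indecomposable arrows which are isomorphisms form a stable class. Now use Lemma~\ref{rec}\eqref{rec2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exact}]
We use Lemma~\ref{rec}\eqref{rec2} repeatedly.

\emph{Monomorphisms.} Let $f:M\to N$ be an indecomposable arrow which is not injective. The sequence $\xi=(\mathrm{Ker}\,f\to M\to N)$ has the same endomorphism algebra as $f$, so it is indecomposable. Indecomposable sequences with zero first term form a stable class. Hence every indecomposable summand of $\F\xi$ has a nonzero first term.

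Suppose that $\F f$ has a nonzero injective summand $M_1\to N_1$. The component $\F(\mathrm{Ker}\,f)\to M_1$ then vanishes, so $(0\to M_1\to N_1)$ is a summand of $\F\xi$, a contradiction. Thus the noninjective indecomposable arrows form a stable class, and so do the injective ones. Therefore $\F$ preserves monomorphisms. Dually, it preserves epimorphisms.

\emph{Kernels.} Consider the category of complexes $M'\hookrightarrow M\overset{f}{\to}M''$ with injective first map. Our solution acts on it, by the previous step. Let $\xi$ be an indecomposable object which is not exact at $M$, put $K=\mathrm{Ker}\,f$, and let
\[
\hat\xi=(M'\hookrightarrow K\hookrightarrow M\to M'').
\]
This sequence is indecomposable and its first map is not invertible. As invertibility of the first map defines a stable class, no nonzero summand of $\F\hat\xi$ has an invertible first map.

Suppose that $\F\xi=\xi_1\oplus\xi_2$, where $\xi_i=(M_i'\hookrightarrow M_i\overset{f_i}{\to}M_i'')$ and $\xi_1$ is nonzero and exact. Inside $\F M$ we have
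\[
M_1'\oplus M_2'\subset \F K\subset M_1'\oplus\mathrm{Ker}\,f_2,
\]
whence $\F K=M_1'\oplus(\F K\cap M_2)$. So $(M_1'=M_1'\hookrightarrow M_1\to M_1'')$ is a summand of $\F\hat\xi$, a contradiction. Thus the nonexact indecomposable complexes form a stable class, and so do the exact ones. Hence $\F$ is left exact, and therefore exact.

\emph{Projectives and injectives.} If $M$ is indecomposable and not projective, its projective cover is a radical epimorphism. By Lemma~\ref{rad}, $\F M$ is also the target of a radical epimorphism, so it has no nonzero projective summands. Hence the nonprojective indecomposables form a stable class, and so do the projective ones. The case of injectives is dual.

\emph{Semisimples.} For any $M$, the submodule $\mathrm{Rad}\,M$ is the image of a composition $Q'\to Q\to M$, where $Q'\to Q$ is a radical morphism between projectives. By the above and Lemma~\ref{rad}, we get $\F(\mathrm{Rad}\,M)\subset\mathrm{Rad}\,\F M$. Let $M$ be indecomposable and not simple. Then $\mathrm{Rad}\,M\hookrightarrow M$ is an indecomposable arrow with nonzero source, so its image under $\F$ has no nonzero summands with zero source. A simple summand $S$ of $\F M$ would give the summand $0\to S$. Hence the nonsimple indecomposables form a stable class, and so do the simple modules.
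\end{proof}

\section{Adjoint functors and multifusion categories}\label{s4}

Let $\PP_1,\dots,\PP_s$ be the projections onto the blocks of $A\md$. They are the indecomposable summands of $\ID$.

\begin{proof}[Proof that \eqref{ma} implies \eqref{mc} in Theorem~\ref{main}]
By Proposition~\ref{exact}, the $\F_t$ belong to the Krull--Schmidt category $\mathcal{E}$. The functors $\F_t\circ{}_-$ form a solution on $\mathcal{E}$. The functors ${}_-\circ\F_t$ form a solution of the system obtained by reversing all words, and transposition of matrices shows that this system is recurrent as well. By Lemma~\ref{rad}, composition on either side with any $\F_w$, and hence with any $\G\in\cF$, preserves the radical of the whole category $\mathcal{E}$. In particular, $\cR$ is a monoidal ideal of $\cF$. The proof of Lemma~\ref{rec} shows that $\cF$ has finitely many indecomposables. So $\cF/\cR$ is a semisimple monoidal category with finitely many simple objects. It is rigid if $\cF$ is closed under adjoints, which we now check.

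Let $\G\in\cF$ be indecomposable. It is exact and preserves projectives, so it has a left adjoint $\G^l$ and a right adjoint $\G^r$, both in $\mathcal{E}$. They are indecomposable, since their endomorphism algebras are opposite to that of $\G$. The functor $\G$ is a summand of some $\F_w\PP_i$. By Lemma~\ref{rec}\eqref{rec1}, $\PP_i$ is a summand of $\HH\G$ for some $\HH\in\cF$. Hence there are morphisms $\ID\to\HH\G$ and $\HH\G\to\ID$ which are not radical. By adjunction, they factor as
\[
\ID\longrightarrow\G^r\G\overset{\alpha\G}{\longrightarrow}\HH\G
\qquad\text{and}\qquad
\HH\G\overset{\beta\G}{\longrightarrow}\G^l\G\longrightarrow\ID
\]
for some $\alpha:\G^r\to\HH$ and $\beta:\HH\to\G^l$. Since ${}_-\circ\G$ preserves the radical of $\mathcal{E}$, neither $\alpha$ nor $\beta$ is radical. Therefore $\G^r$ and $\G^l$ are summands of $\HH$.
\end{proof}

From now on we write $\cC=\cF/\cR$. Two objects of $\cF$ are isomorphic if and only if they are isomorphic in $\cC$. If $A$ is connected, then $\cC$ is a fusion category.

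\begin{corollary}\label{exist}
A recurrent system has a solution on $A\md$ for some connected $A$ if and only if it is satisfied by objects of some fusion category over $\Bbbk$.
\end{corollary}

\begin{proof}
We have just proved necessity. Conversely, let $\mathcal{T}$ be a fusion category, $M$ the sum of its simple objects, and $B=\one\oplus M$ the algebra in $\mathcal{T}$ with zero multiplication on $M$. The category of right $B$-modules in $\mathcal{T}$ is equivalent to $A\md$ for some $A$, and $\mathcal{T}$ acts on it from the left. The simple $B$-modules are the simple objects $X$ of $\mathcal{T}$. The projective cover $X\otimes B$ of $X$ has all of them among its composition factors, so $A$ is connected.
\end{proof}

\section{Lifting and finiteness}\label{s5}

In this section $\mathrm{char}\,\Bbbk=0$, and we complete the proof of Theorem~\ref{main}. We use two results of \cite[Section~2]{ENO}. The Drinfeld center of a multifusion category is semisimple, and there are finitely many multifusion categories with a given based Grothendieck ring.

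Let $\Phi:\mathcal{T}\to\mathcal{D}$ be a $\Bbbk$-linear monoidal functor from a multifusion category to an arbitrary additive $\Bbbk$-linear monoidal category. An $n$-cochain of its Davydov--Yetter complex is a natural family $c_{X_1,\dots,X_n}$ of endomorphisms of $\Phi X_1\otimes\dots\otimes\Phi X_n$, and
\begin{multline*}
(dc)_{X_1,\dots,X_{n+1}}=1\otimes c_{X_2,\dots,X_{n+1}}
+\sum_{i=1}^n(-1)^ic_{X_1,\dots,X_i\otimes X_{i+1},\dots,X_{n+1}}\\
+(-1)^{n+1}c_{X_1,\dots,X_n}\otimes1.
\end{multline*}
The next lemma is a form of the vanishing theorems of \cite{ENO,GHS}. We include a proof because our $\mathcal{D}$ will not be abelian.

\begin{lemma}\label{DY}
Every cocycle of positive degree is a coboundary.
\end{lemma}

\begin{proof}
We suppress $\Phi$. Put $Z=\bigoplus_VV\otimes V^*$, summed over the simple objects of $\mathcal{T}$. Evaluations define a natural family $e_U:Z\otimes U\to U$. For $W,W'\in\mathcal{D}$, the formula $c_U=(1\otimes e_U)(\hat c\otimes1)$ is a bijection between morphisms $\hat c:W\to W'\otimes Z$ and families $c_U:W\otimes U\to W'\otimes U$ natural in $U\in\mathcal{T}$.

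Apply this in $\mathcal{T}$ itself. The family $e_{X\otimes U}$ gives the usual half-braiding $\gamma_X:Z\otimes X\to X\otimes Z$, and the identity family gives a monomorphism $\iota:\one\to Z$ in the center. The center is semisimple, so there is $\pi:Z\to\one$ with $\pi\iota=1$ and $(1\otimes\pi)\gamma_X=\pi\otimes1$.

Set $\int_Uc_U=(1\otimes\pi)\hat c$. This operation is natural in $W,W'$ and commutes with tensoring on the left. The two properties of $\pi$ give
\[
\int_U(b\otimes1_U)=b,\qquad \int_Uc_{X\otimes U}=\Big(\int_Uc_U\Big)\otimes1_X.
\]
Let $c$ be an $n$-cocycle and $b=\int_Uc_{X_1,\dots,X_{n-1},U}$. Integrating $dc=0$ over the last variable, we get $db+(-1)^{n+1}c=0$.
\end{proof}

\begin{proof}[Proof that \eqref{ma} implies \eqref{md}]
The tuples described in \eqref{md} are clearly solutions. For the converse it suffices to construct a monoidal section of $\cF\to\cC$.

As $\cC$ is semisimple, there is a linear section $\Phi$. The tensor structure of the identity functor of $\cC$ lifts to natural isomorphisms $J_{X,Y}:\Phi X\otimes\Phi Y\to\Phi(X\otimes Y)$, since it suffices to lift it for simple $X,Y$. The two resulting isomorphisms from $\Phi X\otimes\Phi Y\otimes\Phi U$ to $\Phi(X\otimes Y\otimes U)$ differ by an automorphism $1+c_{X,Y,U}$ with $c\in\cR^k$ for some $k\geq1$.

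Let $\mathcal{D}$ be the monoidal category with the objects of $\cF$ and with morphisms $\bigoplus_{i\geq0}\cR^i/\cR^{i+1}$. Its degree zero part is $\cC$. Comparing the five bracketings of a fourfold product shows that $c$ modulo $\cR^{k+1}$ is a $3$-cocycle for $\cC\hookrightarrow\mathcal{D}$. Replacing $J$ by $J(1+b)$, with $b\in\cR^k$, changes this cocycle by the coboundary of $\pm b$. By Lemma~\ref{DY}, we can thus achieve $c\in\cR^{k+1}$.

The ideal $\cR$ is nilpotent, because $\cF$ has finitely many indecomposables. So after finitely many steps $c=0$. Since $\Phi\one\cong\ID$, the pair $(\Phi,J)$ is then a monoidal functor.
\end{proof}

\begin{proof}[Proof that \eqref{ma} implies \eqref{me}]
Let $A$ have $n$ simple modules. A solution acts on the Grothendieck group of $A\md$ by a matrix solution $(X_t)$ of size $n$. The eigenvalues of $X=\sum_tX_t$ are roots of the minimal polynomial of $\sum_tx_t\in\Lambda$, so their absolute values are bounded by some $\mu\geq1$ depending only on the system. Each nonzero entry of $X$ lies on a cycle of some length $l\leq n$. It is therefore at most a diagonal entry of $X^l$, and hence at most $\mu^n$.

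Consequently, the bimodules $\F_w$, for $w$ of length at most $\dim\Lambda$, have bounded dimension. This bounds the number and the dimensions of the indecomposables in $\cF$, the structure constants of $[\cC]$, and the classes of the $\F_t$. So only finitely many categories $\cC$ occur. Fix one of them, with simple objects $S_a$, and fix integers $n_a$. By the previous proof, it remains to show that the tuples $(\Phi S_a)$, for actions $\Phi$ with $\dim\Phi S_a=n_a$, fall into finitely many conjugacy classes.

Let $\mathcal{B}$ be the affine variety of tuples $(V_a)$ of bimodule structures on the spaces $\Bbbk^{n_a}$. The group $\Gamma=\mathrm{Aut}(A)\times\prod_a\mathrm{GL}_{n_a}$ acts on it, with $\mathrm{Aut}(A)$ twisting both sides. Tuples in one orbit are conjugate. Each tuple defines a linear functor $X\mapsto V_X$ on $\cC$.

An action is a tuple together with bimodule isomorphisms $A\to V_{\one}$ and $J_{ab}:V_a\otimes_AV_b\to V_{S_a\otimes S_b}$ satisfying the coherence equations. Encode $J_{ab}$ as a balanced map on $V_a\otimes_\Bbbk V_b$. Its bijectivity is an open condition, as it amounts to surjectivity and an upper bound on $\dim V_a\otimes_AV_b$. So actions form a variety $\mathcal{V}$, with a morphism $\phi:\mathcal{V}\to\mathcal{B}$ whose image is $\Gamma$-stable.

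We claim that the image of $d\phi$ at any point is tangent to the $\Gamma$-orbit. A tangent vector to $\mathcal{V}$ gives deformations $\tilde V_a$ over $\Bbbk[\epsilon]/(\epsilon^2)$, with classes $\xi_a\in\mathrm{Ext}^1_{A\text{-}A}(V_a,V_a)$. The $V_a$ are projective on both sides. Hence $\tilde V_a\otimes_{A[\epsilon]}\tilde V_b$ is a self-extension of $V_a\otimes_AV_b$ with class $\xi_a\otimes1+1\otimes\xi_b$, and the deformed $J_{ab}$ identifies it with $\tilde V_{S_a\otimes S_b}$.

Thus $\xi$ is a $1$-cocycle for the functor from $\cC$ to the following monoidal category. Its objects are the bimodules projective on both sides, its morphism spaces are $\mathrm{Hom}\oplus\mathrm{Ext}^1$, and the product of any two extension classes is declared to be zero. By Lemma~\ref{DY}, $\xi_a=1\otimes\eta-\eta\otimes1$ for some $\eta\in\mathrm{Ext}^1_{A\text{-}A}(A,A)$.

The class $\eta$ is represented by a derivation of $A$, that is, by an element of the Lie algebra of $\mathrm{Aut}(A)$. Up to sign, $\xi$ is the class of the infinitesimal twist by this derivation. Finally, two tangent vectors to $\mathcal{B}$ with the same extension classes differ by a vector tangent to the $\prod_a\mathrm{GL}_{n_a}$-orbit. The claim follows.

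Suppose that the constructible set $\phi(\mathcal{V})$ has infinitely many orbits under the identity component $\Gamma^\circ$. Choose in it an irreducible, locally closed, $\Gamma^\circ$-stable subset $Y$ with infinitely many orbits, of minimal dimension. By minimality, $Y$ has no open orbit. Some component of $\phi^{-1}(Y)$ dominates $Y$. By generic smoothness, there is $y\in Y$ such that $T_yY$ lies in the image of $d\phi$. By the claim, the orbit of $y$ is open in $Y$, a contradiction.
\end{proof}

\section{Arbitrary functorial roots}\label{s6}

In this section the characteristic is arbitrary, and we consider the equation
\begin{equation}\label{root}
\F^n\cong k\,\ID,\qquad n\geq2,\quad k\geq1.
\end{equation}
An autoequivalence $\E$ permutes the blocks. We write $\E\PP_i\cong\PP_{\tau(i)}\E$.

\begin{theorem}\label{roots}
\begin{enumerate}[(i)]
\item\label{ro1} An endofunctor $\F$ of $A\md$ satisfies \eqref{root} if and only if $\F\cong\bigoplus_i m_i\,\E\PP_i$, where $\E$ is an autoequivalence with $\E^n\cong\ID$, and the $m_i$ are positive integers such that
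\[
m_i\,m_{\tau(i)}\cdots m_{\tau^{n-1}(i)}=k\qquad\text{for all }i.
\]
The $m_i$ and the isomorphism class of $\E$ are determined by $\F$.
\item\label{ro2} Such an $\F$ is selfadjoint if and only if $\E^2\cong\ID$ and $m_{\tau(i)}=m_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\F$ be a solution. The relation is recurrent by Example~\ref{ex}, so we can work in the multifusion category $\cC$. There the product of two composable simple objects is nonzero. It contains a summand of the unit only if the factors are dual to each other, and then with multiplicity one.

Fix $j$ and a simple summand $\HH$ of $\F^{n-1}\PP_j\neq0$. Let $\G$ be any simple summand of $\PP_j\F\neq0$. Then $\HH\G$ is a nonzero summand of $k\,\ID$. Hence $\G$ is dual to $\HH$, and $\HH\G\cong\PP_i$ for some $i$. Now $\G\HH$ is also a nonzero summand of $k\,\ID$, so $\G\HH\cong\PP_j$. Thus $\PP_j\F$ is a multiple of a single equivalence from block $i$ to block $j$.

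Since no $\F\PP_i$ is zero, the map $j\mapsto i$ is a permutation. The sum of our equivalences is therefore an autoequivalence $\E$, and $\F\cong\bigoplus_im_i\E\PP_i$. For any functor of this form we have
\[
\F^n\PP_i\cong m_i\cdots m_{\tau^{n-1}(i)}\,\E^n\PP_i,
\]
and both adjoints of $\F$ are isomorphic to $\bigoplus_im_i\E^{-1}\PP_{\tau(i)}$. All claims now follow from the Krull--Schmidt theorem.
\end{proof}

For connected $A$, the equation \eqref{root} is thus solvable only if $k=m^n$, and then the solutions are the functors $m\E$ with $\E^n\cong\ID$. If $A$ is also basic, they correspond to homomorphisms $\Z/n\Z\to\mathrm{Out}(A)$, by \cite[Corollary~6]{AM}. For arbitrary $A$ and $n=2$, claim \eqref{ro2} forces $m_i^2=k$ for all $i$, which is \cite[Theorem~7]{AM}.

\section{Irreducible relations}\label{s7}

In this section we consider a relation $g(x)=h(x)$ such that $p=g-h$ is irreducible over $\Q$, of degree $r\geq2$. Put $K=\Q[x]/(p)$. We call the relation \emph{solvable} if it has a solution on $A\md$ for some connected $A$.

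\begin{theorem}\label{irr}
\begin{enumerate}[(i)]
\item\label{ir1} If $A$ is connected, then every solution $\F$ on $A\md$ is selfadjoint. The fusion category $\cC$ has $r$ simple objects, all selfdual, and $\Q\otimes[\cC]\cong K$. The field $K$ is totally real.
\end{enumerate}
Assume further that $\mathrm{char}\,\Bbbk=0$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item\label{ir2} If the relation is solvable, then $K$ is abelian over $\Q$. If, in addition, $r$ is an odd prime, then the conductor of $K$ is less than $4(r-1)^2$.
\item\label{ir3} For $r=2$, the relation is solvable if and only if $p$ has a root in $\Z_++\Z_+\frac{1+\sqrt5}{2}$.
\item\label{ir4} For $r=3$, the relation is solvable if and only if $p$ has a root in $\Z_++\Z_+\alpha+\Z_+(\alpha^2-1)$, where $\alpha=2\cos\frac{\pi}{7}$.
\end{enumerate}
\end{theorem}

Connectedness is needed. The matrix $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$ gives a solution of $x^2=2$ over $\Bbbk\oplus\Bbbk$ which is not selfadjoint.

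\begin{proof}[Proof of Theorem~\ref{irr}\eqref{ir1}]
The relation is recurrent by Example~\ref{ex}. Let $X$ be the matrix of multiplication by $\F$ on $[\cC]$. Every simple object is a summand of a power of $\F$, so $X$ is irreducible by Lemma~\ref{rec}. By the Perron--Frobenius theorem, its characteristic polynomial has a simple root. This polynomial is proportional to a power of $p$, hence to $p$ itself. So $\cC$ has rank $r$, and $\Q\otimes[\cC]=\Q[\F]\cong K$.

The homomorphism $\FP$ is injective on this field and invariant under duality. Therefore every object of $\cC$ is selfdual, and $\F$ is selfadjoint. Finally, $X$ is symmetric, so all roots of $p$ are real.
\end{proof}

Fusion categories in characteristic zero are defined over $\overline{\Q}$, see \cite{ENO}. So for the remaining claims we may regard $\cC$ as a complex fusion category. We embed $K$ in $\mathbb{R}$ by $\FP$. It lies in a cyclotomic field, by \cite[Corollary~8.53]{ENO}. Put $f=\FP(\cC)$. Orthogonality of characters gives
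\begin{equation}\label{orth}
\mathrm{Tr}_{K/\Q}(1/f)=1,\qquad
\mathrm{N}_{K/\Q}(f)=\mathrm{disc}\,[\cC]\geq\mathrm{disc}\,K.
\end{equation}

\begin{proposition}\label{bound}
Let $r$ be an odd prime and $c$ the conductor of $K$. For every nontrivial character $\psi$ of $\mathrm{Gal}(K/\Q)$ we have
\[
\Big|\sum_\sigma\psi(\sigma)/\sigma(f)\Big|\leq c^{-1/2}.
\]
\end{proposition}

For spherical $\cC$ this is a case of the main theorem of \cite{S2}, and our proof uses the same approach. However, $\cC$ is not known to admit a pivotal structure. Passing to its sphericalization loses a factor of two, which we recover using an invertible central object.

Let $\rho$ be a unitary representation of $\mathrm{SL}_2(\Z/N)$. Denote by $S$, $T$ and $D_a$ the images of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mathrm{diag}(a,a^{-1})$. The following is a variant of the local estimate in \cite{S2}.

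\begin{lemma}\label{sl2}
Let $\psi$ be a Dirichlet character modulo $N$ of odd conductor $c$. If $v$ and $w$ are fixed by $T^2$, and $D_av=\psi(a)v$ for all $a$, then $|\langle Sv,w\rangle|\leq c^{-1/2}\|v\|\,\|w\|$.
\end{lemma}

\begin{proof}
Put $U_n=S^{-1}T^{-n}S=\rho\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ and $\varphi(n)=\langle U_{2n}v,v\rangle$. The projection of $Sv$ onto the vectors fixed by $T^2$ has squared norm $\frac1N\sum_{n\in\Z/N}\varphi(n)$. If $a=1+4ln$ is a unit, then $T^{2l}U_{2n}T^{-2l/a}=U_{2n/a}D_a$, and so $\varphi(n)=\psi(a)\varphi(n/a)$.

Let $d$ be a divisor of $N$ which is not divisible by $c$. As $c$ is odd, there is a unit $a\in1+4d(\Z/N)$ with $\psi(a)\neq1$. Division by $a$ permutes the $n$ with $\gcd(n,N)=d$, so the sum of $\varphi(n)$ over these $n$ is zero. This leaves the $N/c$ multiples of $c$, and for each of them $|\varphi(n)|\leq\|v\|^2$.
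\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound}]
We may assume $f\notin\Q$, so that $K=\Q(f)$. Note that $c$ is odd, since $r$ is odd.

Let $\tilde\cC$ be the sphericalization of $\cC$, see \cite[Remark~3.1]{ENO}. Its simple objects are pairs $(X,\pm\beta_X)$, where $X\in\cC$ is simple and $\beta_X:X\to X^{**}$ is a suitably normalized isomorphism. Thus $\FP(\tilde\cC)=2f$. The object $\varepsilon=(\one,-1)$ has categorical dimension $-1$ and fixes no simple object. With the identity half-braiding it becomes an object $e$ of the center $\mathcal{Z}$ of $\tilde\cC$. We have $e\otimes e\cong\one$, and $e$ braids trivially with itself.

We recall the facts about $\mathcal{Z}$ that we need. The normalized $S$- and $T$-matrices of $\mathcal{Z}$ define a unitary representation of some $\mathrm{SL}_2(\Z/N)$ over $\Q(\zeta_N)$, see \cite{NS}. It acts on the space with orthonormal basis $[W]$ indexed by the simple objects, and $S$ is symmetric. By \cite[Theorem~II]{DLN}, each $D_a$ is a signed permutation matrix, and
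\begin{equation}\label{gal}
\sigma_a(S)=D_aS=SD_a^{-1},\qquad\text{where }\sigma_a(\zeta_N)=\zeta_N^a.
\end{equation}

Each simple $W$ gives a character $\chi_W(Z)=S_{Z,W}/S_{\one,W}$ of $[\mathcal{Z}]$. Let $I:\tilde\cC\to\mathcal{Z}$ be the induction functor and $\Sigma$ the set of simple summands of $I(\one)$. By \cite[Theorems~2.5 and~2.13]{O2}, the objects in $\Sigma$ have trivial twist, and their characters are exactly those by which $[\mathcal{Z}]$ acts on the irreducible representations of $[\tilde\cC]$. Moreover, the object $Y\in\Sigma$ corresponding to $\FP$ satisfies $S_{\one,Y}=1/(2f)$.

It follows that the $D_a$ preserve the span of $\Sigma$, and that $K\subset\Q(\zeta_N)$. We view $\psi$ as a Dirichlet character modulo $N$; its conductor is $c$. Further, $\Sigma$ and $e\otimes\Sigma$ are disjoint, because
\[
\mathrm{Hom}(I(\one),e\otimes I(\one))\cong\mathrm{Hom}\Big(\bigoplus_XX\otimes X^*,\varepsilon\Big)=0,
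\]
where $X$ runs over the simple objects of $\tilde\cC$.

Let $v$ be the orthogonal projection of $[Y]$ onto the $\psi$-eigenspace of the $D_a$, and let $w$ be the projection of $[\one]$ onto the $\overline\psi$-eigenspace. By \eqref{gal},
\begin{equation}\label{coef}
\langle Sv,w\rangle=\frac1{2r}\sum_\sigma\psi(\sigma)/\sigma(f).
\end{equation}
The stabilizer of the line through $[Y]$ acts on it by signs, while $\psi$ has odd order $r$. So either $v=0$, or this stabilizer lies in $\mathrm{Ker}\,\psi$ and $\|v\|^2$ is the reciprocal of its index. In both cases $\|v\|^2\leq1/r$. Similarly, $\|w\|^2\leq1/r$.

Define selfadjoint involutions by $E[W]=[e\otimes W]$ and $E'[W]=\chi_W(e)[W]$. Then $ES=SE'$ and $SE=E'S$. Both involutions are rational, so by \eqref{gal} they commute with the $D_a$. They commute with each other, since $e$ braids trivially with itself. Also, $E$ commutes with $T^2$, since tensoring with $e$ changes twists only by signs. From $\chi_Y(e)=1$ and $\chi_{\one}(e)=-1$ we get $E'v=v$ and $E'w=-w$.

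Put $v'=\frac12(v-Ev)$ and $w'=\frac12(w+Ew)$. These vectors are fixed by $T^2$, and $D_av'=\psi(a)v'$. As $v$ and $w$ are supported on $\Sigma$, we have $\|v'\|^2,\|w'\|^2\leq1/(2r)$. Using $E'w'=-w'$ and then $ESv=Sv$, we find
\[
\langle Sv',w'\rangle=\langle\tfrac12(1-E')Sv,w'\rangle=\langle Sv,w'\rangle=\langle Sv,w\rangle.
\]
By Lemma~\ref{sl2}, this has absolute value at most $c^{-1/2}/(2r)$. Now compare with \eqref{coef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}\eqref{ir2}--\eqref{ir4}]
We have already seen that $K$ is abelian. Let $r$ be an odd prime, and suppose that $c\geq4(r-1)^2$. By Fourier inversion, \eqref{orth} and Proposition~\ref{bound},
\[
1/\sigma(f)\geq\tfrac1r\big(1-(r-1)c^{-1/2}\big)\geq\tfrac1{2r}\qquad\text{for all }\sigma.
\]
Hence $\mathrm{N}(f)\leq(2r)^r<(2r-2)^{2r-2}\leq c^{r-1}=\mathrm{disc}\,K$, contrary to \eqref{orth}. This proves \eqref{ir2}.

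The adjoint parts of the quantum $\mathfrak{sl}_2$ categories at levels $3$ and $5$ have simple objects of dimensions $1,\frac{1+\sqrt5}2$ and $1,\alpha,\alpha^2-1$, respectively. On their Grothendieck rings $\FP$ is injective. So sufficiency in \eqref{ir3} and \eqref{ir4} follows from Corollary~\ref{exist}. For necessity it is enough to show that $[\cC]$ is one of these two rings, since $\FP(\F)$ is a root of $p$.

For $r=2$, the nontrivial simple object satisfies $X^2=1$ or $X^2=1+X$, by \cite{O1}. The first case is excluded because $K$ is a field.

Let $r=3$, so that $c\geq7$. Put $z=\sum_\sigma\psi(\sigma)/\sigma(f)$ for a nontrivial $\psi$. The conjugates of $3/f$ are the numbers $1+\omega z+\overline{\omega z}$ with $\omega^3=1$. By Proposition~\ref{bound},
\[
\frac{27}{\mathrm{N}(f)}=1-3|z|^2+2\,\mathrm{Re}(z^3)\geq1-\frac37-\frac2{7\sqrt7}>0.46.
\]
So $\mathrm{N}(f)<59$. The conjugates of $1/f$ sum to $1$, so their second elementary symmetric function, which is $\mathrm{Tr}(f)/\mathrm{N}(f)$, is at most $1/3$. Thus $\mathrm{Tr}(f)<20$.

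The nontrivial simple objects $X,Y$ are selfdual, so the fusion rules have the form
\[
X^2=1+mX+kY,\quad XY=kX+lY,\quad Y^2=1+lX+nY.
\]
Associativity gives $k^2+l^2=kn+lm+1$. We have $k,l\geq1$, since an irrational element of a cubic field satisfies no quadratic equation. The number $\mathrm{Tr}(f)$ is the sum of the squares of all structure constants, that is,
\[
7+3k^2+3l^2+m^2+n^2<20.
\]
Therefore $k=l=1$ and $m+n=1$. Up to interchanging $X$ and $Y$, we get $X^2=1+Y$ and $XY=X+Y$. Hence $\FP(X)=\alpha$ and $\FP(Y)=\alpha^2-1$, as required.
\end{proof}

Fusion categories of ranks three and four have been classified, in the latter case at the level of fusion rules, under the assumption that they are pivotal \cite{O2,DPP}. That assumption is not available in our setting, which is why claim \eqref{ir4} needed a separate argument.

By Corollary~\ref{exist} and Theorem~\ref{irr}\eqref{ir1}, a positive answer to the following question would give the list of solvable irreducible relations of every degree in characteristic zero.

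\begin{problem}\label{prob2}
Let $\cC$ be a complex fusion category such that $[\cC]$ is an integral domain. Does $\cC$ have the fusion rules of a product of adjoint quantum $\mathfrak{sl}_2$ categories at levels $\ell-2$, for distinct primes $\ell\geq5$?
\end{problem}

The answer is positive for modular categories, by a theorem of Ng, Wang and Zhang \cite{NWZ}, and in ranks at most three, by the above. A closely related class of categories is studied in \cite{S1}. We have not been able to settle the general case.

\end{document}
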